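\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Modica type estimates: full range and optimal decay]{Modica type gradient estimates for $p$-Laplacian evolutions: the full range of $p$ and the optimal rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that, for $1<p\le2$, an inhomogeneous normalized $p$-Laplacian evolution preserves the estimate $|Du|^p\le\frac p{p-1}F(u)$, and they asked which evolution plays this role when $p>2$. We give such an evolution. For every $1<p<\infty$ we prove existence, preservation of the estimate by all bounded solutions and, under a mild condition on $F$, uniqueness for data which satisfy the estimate. We then drop the assumption on the data: every bounded solution satisfies the estimate up to a dimension-free error $O(t^{-p/(p+1)})$ as $t\to\infty$. The exponent and the asymptotic constant are optimal. We also show that the two obvious candidates for $p>2$ fail.
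\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_pu=\dv(|Du|^{p-2}Du)$, $1<p<\infty$. The normalized $p$-Laplacian evolution $u_t=|Du|^{2-p}\Delta_pu$ has by now a well developed theory. We refer to \cite{MPR} for its link with tug-of-war games, and to \cite{JS}, \cite{AP} for the H\"older continuity of the gradient. In \cite{BG} Banerjee and Garofalo studied its inhomogeneous variant
\begin{equation}\label{old}
u_t=|Du|^{2-p}\{\Delta_pu-F'(u)\},\qquad F\ge0,
\end{equation}
in the range $1<p\le2$. The steady states of \eqref{old} solve
\begin{equation}\label{ell}
\Delta_pu=F'(u).
\end{equation}
By the theorems of Modica \cite{Mo} for $p=2$, and of Caffarelli, Garofalo and Segala \cite{CGS} for all $p>1$, the bounded entire solutions of \eqref{ell} obey
\begin{equation}\label{modica}
|Du|^p\le\frac p{p-1}F(u).
\end{equation}
The main theorem of \cite{BG} says that for $1<p\le2$ the Cauchy problem for \eqref{old} with a bounded Lipschitz datum is uniquely solvable (under a sign condition on $F'$ if $p=2$), and that \eqref{modica} persists if it holds initially. When $p>2$ the term $|Du|^{2-p}F'(u)$ is infinite at critical points, and finding the right evolution in that range is posed in \cite{BG} as an open question.

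More is known when $p=2$. For the Allen--Cahn potential, the preservation of \eqref{modica} goes back to Ilmanen \cite{Il}, and Soner \cite{So} estimated the error for data which violate it. For general $F$ it is proved in \cite{BG2} that bounded ancient solutions satisfy \eqref{modica}.

Here we treat all $p>1$ and all bounded data. Throughout we write
\[
p'=\frac p{p-1},\qquad f=F',\qquad W=p'F,\qquad w=W^{1/p},
\]
so that \eqref{modica} reads $|Du|\le w(u)$. The evolution which we propose is
\begin{equation}\label{new}
u_t=N(u,Du)^{2-p}\{\Delta_pu-F'(u)\},\qquad
N(r,\xi)=\begin{cases}|\xi|,&p\le2,\\ \max\{|\xi|,w(r)\},&p>2.\end{cases}
\end{equation}
Its stationary equation is \eqref{ell}, and for $p\le2$ it is \eqref{old}. For $p>2$ it agrees with \eqref{old} where \eqref{modica} fails. Where \eqref{modica} holds it is the doubly nonlinear equation
\begin{equation}\label{dn}
\partial_tB(u)=\Delta_pu-F'(u),\qquad B(r)=\int_0^rw(s)^{p-2}\,ds .
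\end{equation}
Solutions are continuous up to the initial time and are understood in the viscosity sense, see Section \ref{S:prelim}. As in \cite{BG}, we denote by $H_T$ the class of bounded continuous functions on $\Rn\times[0,T]$ which are Lipschitz in $x$, uniformly in $t$. Our first result is the following.

\begin{thrm}\label{T1}
Let $1<p<\infty$, $T>0$ and $0\le F\in C^{2,\beta}_{loc}(\R)$ for some $\beta>0$. Let $g$ be bounded and Lipschitz on $\Rn$, and consider \eqref{new} in $\Rn\times[0,T]$ with $u(\cdot,0)=g$.
\begin{itemize}
\item[(i)] There is a solution in $H_T$, and every bounded solution lies in $H_T$.
\item[(ii)] If $g$ satisfies \eqref{modica} a.e., then so does $u(\cdot,t)$, for every bounded solution $u$ and every $t\in[0,T]$.
\item[(iii)] For $p\le2$ the bounded solution is unique. For $p>2$ it is unique if $g$ satisfies \eqref{modica} a.e., and if on each bounded interval there are $\ve_0,K>0$ such that
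\begin{equation}\label{H}
F''\ge\ve_0\frac{(F')^2}F-KF^{1-2/p}\qquad\text{wherever }F>0 .
\end{equation}
\end{itemize}
\end{thrm}

\begin{rmrk}\label{R:H}
Condition \eqref{H} is automatic if $2<p\le4$ and $F\in C^4$. For all $p>2$ it holds if $F$ is smooth with zeros of finite order, and also if $F=|1-r^2|^k$ with $k\ge2$, see Lemma \ref{L:H}. In particular it holds for all real analytic $F\ge0$. For $p>2$ we do not prove uniqueness without \eqref{H}, nor for data which violate \eqref{modica}.
\end{rmrk}

The second result shows that the evolution also produces \eqref{modica} from arbitrary data. We measure the failure of the estimate by
\[
m(t)=\big\|\big(|Du(\cdot,t)|^p-p'F(u(\cdot,t))\big)^+\big\|_{L^\infty(\Rn)},
\]
with $m(t)=\infty$ if $u(\cdot,t)$ is not Lipschitz.

\begin{thrm}\label{T2}
Let $1<p<\infty$, $0\le F\in C^1(\R)$, $a<b$ and $0<T\le\infty$. Let $u:\Rn\times[0,T)\to[a,b]$ solve either \eqref{old} or \eqref{new}. Set
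\[
\sigma=\int_a^b(p'F)^{1/p'}dr,\qquad \ell=\big|\{r\in[a,b]:F(r)=0\}\big|,\qquad c_p=\frac p{4(p^2-1)} .
\]
Then $m$ is nonincreasing on $[0,T)$, and for $0<t<T$
\begin{equation}\label{decay}
m(t)\le C_p\bigg[\Big(\frac{(b-a)^2}t\Big)^{\frac p2}+\Big(\frac{\sigma\,(b-a)}t\Big)^{\frac p{p+1}}\bigg],
\end{equation}
where $C_p$ depends only on $p$. If $T=\infty$, then moreover
\begin{equation}\label{sharp}
\limsup_{t\to\infty}\ t^{\frac p{p+1}}\,m(t)\le(c_p\,\sigma\,\ell)^{\frac p{p+1}} .
\end{equation}
\end{thrm}

To our knowledge this is new even for $u_t=\Delta u-F'(u)$, where it gives $|Du|^2\le2F(u)+O(t^{-2/3})$. Faster rates for potentials with isolated zeros are given in Remark \ref{R:rates}. Sending the initial time to $-\infty$ in \eqref{decay} extends the theorem of \cite{BG2} quoted above to all $p$.

\begin{cor}
Let $1<p<\infty$ and $0\le F\in C^1(\R)$. Every bounded solution of \eqref{old} or \eqref{new} in $\Rn\times(-\infty,0)$ satisfies \eqref{modica} a.e.\ at each time.
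\end{cor}

The first term in \eqref{decay} is needed already for $F\equiv0$, as the solutions $\operatorname{erf}(x_1/\sqrt{4(p-1)(t+\delta)})$ show. The next theorem says that the exponent $p/(p+1)$ and the constant $c_p$ are optimal too.

\begin{thrm}\label{T3}
Let $1<p<\infty$, $n\ge1$, $0<\lambda<1$ and $[a,b]=[-1,1]$. There exist a smooth $F\ge0$ and a smooth solution $u:\Rn\times[0,\infty)\to[a,b]$ of both \eqref{old} and \eqref{new} such that
\[
\limsup_{t\to\infty}\ t^{\frac p{p+1}}\,m(t)\ge(\lambda\,c_p\,\sigma\,\ell)^{\frac p{p+1}}>0 .
\]
\end{thrm}

Our last result explains the choice of \eqref{new}. Part (i) shows that the factor in front of the braces is prescribed on the set $|Du|=w(u)$. In particular, it excludes $u_t=\Delta_pu-F'(u)$ whenever $p\ne2$, $n\ge2$ and $F$ is not constant. Part (ii) shows that \eqref{old} itself cannot be kept for $p>2$.

\begin{thrm}\label{T4}
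\begin{itemize}
\item[(i)] Let $1<p<\infty$ and $n\ge2$. Let $F\in C^1$ be positive on an open interval $I$, and let $\nu$ be positive and continuous on $I\times(0,\infty)$. Suppose that $\nu(r,w(r))\,w(r)^{p-2}$ is not constant on $I$. Then there is a bounded Lipschitz $g$ satisfying \eqref{modica} such that any viscosity solution of
\[
u_t=\nu(u,|Du|)\{\Delta_pu-F'(u)\},\qquad u(\cdot,0)=g,
\]
violates \eqref{modica} at all small $t>0$.
\item[(ii)] Let $p>2$ and $T>0$. There are a smooth $F\ge0$ and a constant datum for which \eqref{old} has no bounded solution. There are a smooth $F\ge0$ and a constant datum for which it has infinitely many solutions in $H_T$.
\end{itemize}
\end{thrm}

The proofs in \cite{BG}, \cite{BG2} rest on a $P$-function. We use instead the two-point method of Andrews and Clutterbuck \cite{AC}, \cite{An}. It was adapted to viscosity solutions in \cite{LW}, applied to elliptic Modica estimates in \cite{AX}, and applied to parabolic equations with lower order terms on compact manifolds in \cite{Ch}. Theorem \ref{T:two} is a version on $\Rn$ of this known principle, with a concave correction in the manner of Ishii and Lions \cite{IL}. The change of unknown $z=\int^udr/w$ is the one used in \cite{Il}. The main new ingredients are the evolution \eqref{new}, the uniqueness argument of Theorem \ref{T:uniq}, the barriers of Theorem \ref{T:key}, and the examples.

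\section{Preliminaries}\label{S:prelim}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $A(\xi)=|\xi|^{p-2}\xi$ and, for $\xi\ne0$,
\[
\mathsf a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
Thus $\Delta_pu=|Du|^{p-2}\tr(\mathsf a(Du)D^2u)$. For $p>2$ this expression extends continuously by $0$ to $Du=0$.

\begin{dfn}\label{D:sol}
A continuous function $u$ is a \emph{subsolution} of \eqref{new} if the following hold at every interior local maximum point $(x_0,t_0)$ of $u-\phi$, where $\phi\in C^{2,1}$.
\begin{itemize}
\item[(a)] If $N(u,D\phi)>0$, then $\phi_t\le N(u,D\phi)^{2-p}\{\Delta_p\phi-f(u)\}$.
\item[(b)] If $N(u,D\phi)=0$, and either $p\le2$ or $F\equiv0$ near $u(x_0,t_0)$, then
\[
\phi_t+f_0\le(\delta_{ij}+(p-2)e_ie_j)\phi_{ij}\qquad\text{for some }|e|\le1,
\]
where $f_0=f(u)$ if $p=2$, and $f_0=0$ otherwise.
\end{itemize}
\emph{Supersolutions} are defined with local minima and reversed inequalities. A \emph{solution} is both a subsolution and a supersolution.
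\end{dfn}

For $p\le2$ this is the notion used in \cite[Definition 2.2]{BG}. In the case left out of (a) and (b) we have $p>2$, $D\phi=0$ and $F(u)=f(u)=0$, so both sides of $N^{p-2}\phi_t=\Delta_p\phi-f(u)$ vanish. By a solution of \eqref{old} with $p>2$ we mean a viscosity solution of $|Du|^{p-2}u_t=\Delta_pu-f(u)$, an equation with continuous coefficients.

We will use the following chain rule, which is proved by mollifying $z$. Let $z$ be continuous with $Dz\in L^\infty_{loc}$, and let $z_t=\dv J+k$ in the sense of distributions, with $J,k\in L^\infty_{loc}$. Then for $E\in C^2$
\begin{equation}\label{chain}
\partial_tE(z)=\dv(E'(z)J)-E''(z)\,J\cdot Dz+E'(z)\,k .
\end{equation}

The next lemma justifies Remark \ref{R:H}. Its first case is a classical inequality of Fefferman--Phong type \cite{FP}.

\begin{lemma}\label{L:H}
Let $F\ge0$. Then \eqref{H} holds if $2<p\le4$ and $F\in C^4$. It holds for all $p>2$ if $F\in C^2$ and, near each zero $r_0$, one has $F=|r-r_0|^kG$ with $k\ge2$ and $0<G\in C^2$.
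\end{lemma}

\begin{proof}
In the first case, let $F(r)>0$ and $|h|\le F(r)^{1/4}$. Taylor's formula gives
\[
0\le8F(r+h)+F(r-2h)\le9F+6F'h+(6F''+CF^{1/2})h^2 .
\]
Choose $h$ with $F'h\le0$ and $|h|=\min\{F^{1/4},3F/|F'|\}$. If $|h|=3F/|F'|$, we get $(F')^2/F\le6F''+CF^{1/2}$. Otherwise $(F')^2/F\le9F^{1/2}$ and $0\le6F''+(C+9)F^{1/2}$. Since locally $F^{1/2}\le CF^{1-2/p}$, \eqref{H} follows. In the second case the zeros are isolated, and $FF''/(F')^2\to1-1/k>0$ at each of them.
\end{proof}

\section{A two-point maximum principle}

In this section $0\le F\in C^1$, and $u:\Rn\times[t_0,t_1]\to[a,b]$ is continuous. For a positive function $\Pi(r,t)$ we define
\begin{equation}\label{defD}
\D_\Pi(t)=\sup_{x,y\in\Rn}\bigg\{\int_{u(y,t)}^{u(x,t)}\frac{dr}{v(r,t)}-|x-y|\bigg\},\qquad v=(W+\Pi)^{1/p}.
\end{equation}
This quantity is nonnegative, and it does not increase when $\Pi$ increases. For a constant $\mu>0$,
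\begin{equation}\label{Dm}
\D_\mu(t)\le(b-a)\mu^{-1/p},\qquad\text{and}\qquad\D_\mu(t)=0\iff m(t)\le\mu .
\end{equation}

\begin{thrm}\label{T:two}
Let $m_0\ge0$. Suppose that $u$ satisfies both viscosity inequalities for \eqref{old} at all contact points where $|D\phi|^p>W(u)+m_0$. Let $\Pi\in C^1([a,b]\times[t_0,t_1])$ be such that $\Pi>m_0$, $v^{1-p}\Pi_r$ is $C^1$ in $r$, and
\begin{equation}\label{barrier}
\Pi_t\ge\mathcal L\Pi:=(p-1)\,v^{p+1}\big(v^{1-p}\Pi_r\big)_r .
\end{equation}
Then $\D_\Pi(t_1)\le\D_\Pi(t_0)$.
\end{thrm}

\begin{proof}
Extend $v$ as a positive $C^1$ function slightly beyond $[a,b]$. Let $\Psi(r,t)=\int_a^rv(s,t)^{-1}ds$ and $z=\Psi(u,t)$. Composing test functions with the inverse of $\Psi(\cdot,t)$, we see that at contact points with $|D\phi|>1$ the function $z$ satisfies the viscosity inequalities for
\begin{equation}\label{zeq}
z_t=\tr(\mathsf a(Dz)D^2z)+H(u,t,|Dz|),
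\end{equation}
where $H(r,t,s)=\Psi_t+(p-1)v_rs^2-v^{1-p}fs^{2-p}$. Differentiating $v^p=W+\Pi$ gives $(p-1)v_r=v^{1-p}(f+\Pi_r/p')$. Hence $V(r,t):=H(r,t,1)=\Psi_t+v^{1-p}\Pi_r/p'$, and by \eqref{barrier}
\begin{equation}\label{Vr}
V_r=\frac{\mathcal L\Pi-\Pi_t}{p\,v^{p+1}}\le0 .
\end{equation}
There is also a constant $C_0$ such that $|H(r,t,s)-V(r,t)|\le C_0(s^2-1)$ for $s\ge1$.

Let $R=\max_t\Psi(b,t)$ and $K=8C_0/(p-1)$. For $\ve>0$ set
\[
\theta(s)=\ve s^{-1/2}e^{-Ks},\qquad\varphi(s)=s+\int_0^s\theta .
\]
Suppose that the conclusion fails. By continuity, $\D_\Pi(t)>\D_\Pi(t_0)$ for some $t<t_1$. So for all small $\ve,\delta>0$ the function
\[
\Xi(x,y,t)=z(x,t)-z(y,t)-\varphi(|x-y|)-\delta\langle x\rangle-\frac\ve{t_1-t}
\]
has a maximum larger than $\D_\Pi(t_0)\ge0$. We fix first $\ve$ and then $\delta$ so that in addition
\begin{equation}\label{choice}
K\ve\sqrt R\le\frac14,\qquad\delta<\min\{1,\theta(R)\},\qquad(n+p)(4\delta^2+\delta R)\le\frac{p-1}4\theta(R).
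\end{equation}
At any maximum point $(\hat x,\hat y,\hat t)$ of $\Xi$ we have $t_0<\hat t<t_1$, $0<|\hat x-\hat y|<R$ and $u(\hat x,\hat t)>u(\hat y,\hat t)$.

In $\Xi$ replace $z(y,t)$ by $z(y,s)+j(t-s)^2$. Along a subsequence $j\to\infty$, maximum points $(x,y,t,s)$ of the new function converge to $(\hat x,\hat y,\hat t,\hat t)$, with $(\hat x,\hat y,\hat t)$ as above. Fix a large $j$. Let $d=|x-y|\in(0,R)$, $e=(x-y)/d$, and
\[
\xi_2=\varphi'(d)e,\qquad\xi_1=\xi_2+\delta D\langle x\rangle,\qquad Z=\theta'(d)\,e\otimes e+\frac{\varphi'(d)}d(I-e\otimes e).
\]
By \eqref{choice}, $1<|\xi_i|\le1+2\theta(d)$, so \eqref{zeq} applies to gradients near $\xi_1$ and $\xi_2$. We use the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$. For each $\lambda>0$ it gives symmetric $n\times n$ matrices $X,Y$ such that
\begin{equation}\label{sums}
X\zeta_1\cdot\zeta_1-Y\zeta_2\cdot\zeta_2\le Z(\zeta_1-\zeta_2)\cdot(\zeta_1-\zeta_2)+\lambda\qquad\text{for }|\zeta_1|=|\zeta_2|=1,
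\end{equation}
and such that, on subtracting the two viscosity inequalities,
\begin{align}\label{subtr}
\frac\ve{(t_1-t)^2}\le{}&\tr(\mathsf a(\xi_1)X)-\tr(\mathsf a(\xi_2)Y)+(n+p)\delta+8C_0\theta(1+\theta)\\
&+V(u(x,t),t)-V(u(y,s),s).\notag
\end{align}
Here and below $\theta=\theta(d)$.

Take an orthonormal basis $e_1,\dots,e_n$ with $e_n=e$. Rotate it in the plane of $e$ and $\xi_1$ into a basis $\tilde e_i$ with $\tilde e_n=\xi_1/|\xi_1|$. Then $|\tilde e_i-e_i|\le2\delta/\varphi'(d)$ and $\tilde e_n\cdot e\ge0$. Apply \eqref{sums} to $(\tilde e_i,e_i)$ for $i<n$, and to $(\tilde e_n,-e_n)$. Since $\theta'<0$, we find
\[
\tr(\mathsf a(\xi_1)X)-\tr(\mathsf a(\xi_2)Y)\le(p-1)\theta'+(n+p)\Big(\frac{4\delta^2}d+\lambda\Big).
\]
Furthermore $\theta'=-(K+\frac1{2d})\theta$, and so by \eqref{choice}
\[
(p-1)\theta'+8C_0\theta(1+\theta)=(p-1)\theta\Big(K\theta-\frac1{2d}\Big)\le-\frac{(p-1)\theta(R)}{4d}\le-(n+p)\Big(\frac{4\delta^2}d+\delta\Big).
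\]
We insert these bounds in \eqref{subtr}, and let $\lambda\to0$ and then $j\to\infty$. We obtain $V(u(\hat x,\hat t),\hat t)>V(u(\hat y,\hat t),\hat t)$, which contradicts \eqref{Vr}.
\end{proof}

Constants satisfy \eqref{barrier}. In view of \eqref{Dm}, under the hypothesis on $u$ in Theorem \ref{T:two} we thus have
\begin{equation}\label{mono}
m(t_1)\le\max\{m(t_0),m_0\}.
\end{equation}
Solutions of \eqref{old} and of \eqref{new} satisfy that hypothesis with $m_0=0$.

\section{Existence and uniqueness of solutions}\label{S:exist}

In this section $F$ and $g$ are as in Theorem \ref{T1}. We first construct a solution in $H_T$, adapting the regularization of \cite[Section 4]{BG}.

For $0<\ve\le\frac12$ let $j_\ve$ be a smooth function with $s^+\le j_\ve(s)\le s^++\ve$, and $j_\ve(s)=s^+$ for $|s|\ge\ve$. Define the smooth positive function $[\xi]_\ve\ge|\xi|$ by $[\xi]_\ve^p=2\ve+j_\ve(|\xi|^p-2\ve)$. Let
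\[
N_\ve(r,\xi)=[\xi]_\ve\quad\text{if }p\le2,\qquad N_\ve(r,\xi)^p=W(r)+j_\ve\big([\xi]^p_\ve-W(r)\big)\quad\text{if }p>2 .
\]
With a mollification of $g$ as initial datum, we solve
\begin{equation}\label{app}
u_t=a^\ve_{ij}(u,Du)u_{ij}-N_\ve(u,Du)^{2-p}f(u),\qquad
a^\ve_{ij}=\Big(\frac{[\xi]_\ve}{N_\ve}\Big)^{p-2}\Big(\delta_{ij}+(p-2)\frac{\xi_i\xi_j}{[\xi]_\ve^2}\Big).
\end{equation}
Here we first multiply $F$ by a nonnegative cutoff equal to $1$ on $[-L-1,L+1]$, with $L$ fixed below. Then \eqref{app} is uniformly parabolic for each $\ve$, the $a^\ve_{ij}$ are bounded independently of $\ve$, and the equation coincides with \eqref{old} where $|Du|^p\ge W(u)+3\ve$. The classical theory (\cite[Chapter VI]{LSU}, \cite[Chapters XI--XII]{Li}), applied on an exhaustion of $\Rn$ by balls, gives a classical solution $u^\ve$ which is bounded together with its gradient. We need three bounds independent of $\ve$.

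\emph{Bound for $u^\ve$.} The quantity $N_\ve(r,0)$ depends on $r$ only through $F(r)$. Therefore the solutions of \eqref{app} which are constant in space satisfy $y'=-G_\ve'(y)$, where $G_\ve$ is a function of $F$ with $0\le G_\ve\le F$ if $p\le2$, and $0\le G_\ve\le\frac{p-1}2W^{2/p}$ if $p>2$. It follows that
\[
|y(t)-y(0)|^2\le t\int_0^t(y')^2\le T\,G_\ve(y(0)).
\]
Comparison with the solutions starting from $\pm\|g\|_\infty$ gives $|u^\ve|\le L$, where $L$ depends only on $p$, $T$, $\|g\|_\infty$ and $F(\pm\|g\|_\infty)$. With this $L$ the cutoff has no effect.

\emph{Bound for $Du^\ve$.} By \eqref{mono} with $m_0=3\ve$, we have $|Du^\ve|^p\le W(u^\ve)+\|Dg\|_\infty^p+2$.

\emph{Equicontinuity in time.} The set $\mathcal O=\R\setminus\partial\{F=0\}$ is open and dense. The last term in \eqref{app} is bounded, uniformly in $\ve$, where $u^\ve$ lies in a given compact subset of $\mathcal O$. Given $\delta>0$, choose a nondecreasing $\zeta$ with $\zeta'\in C_0^\infty(\mathcal O)$ and $\min_{|r|\le L}(\zeta(r+\delta)-\zeta(r))>0$. Then $U=\zeta(u^\ve)$ satisfies $|DU|+|U_t-a^\ve_{ij}U_{ij}|\le C$, with $C$ independent of $\ve$. We compare $U$ with
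\[
U(x_0,t_0)\pm\Big(C\sqrt{h^2+|x-x_0|^2}+C'\,\frac{t-t_0}h\Big),\qquad0<h\le1,
\]
and find $|U(x_0,t_0+h^2)-U(x_0,t_0)|\le(C+C')h$. Hence $|u^\ve(x_0,t_0+h^2)-u^\ve(x_0,t_0)|\le\delta$ for small $h$, uniformly in $\ve,x_0,t_0$.

A subsequence of $u^\ve$ therefore converges locally uniformly to some $u\in H_T$ with $u(\cdot,0)=g$. On $\{N>0\}$ the coefficients of \eqref{app} converge locally uniformly to those of \eqref{new}, so the usual stability argument gives (a) in Definition \ref{D:sol}. In the situation of (b) we have $N_\ve=[\xi]_\ve$ nearby, and (b) follows with $e$ a limit point of $D\phi/[D\phi]_\ve$ at the approximate contact points. Thus $u$ is a solution.

\medskip

We turn to uniqueness for $p>2$. For $F=|r|^p$, the equation \eqref{dn} is Trudinger's equation with absorption. For such equations the zeros of $B'$ make both uniqueness and the passage from viscosity to weak solutions delicate, see \cite{Ot}, \cite{ALP}, \cite{LPS}. In our setting \eqref{modica} resolves both difficulties.

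\begin{lemma}\label{L:weak}
Let $p>2$, and let $u\in H_T$ be a solution of \eqref{new} which satisfies \eqref{modica} at all times. Then \eqref{dn} holds in the sense of distributions.
\end{lemma}

\begin{proof}
Consider first a closed cylinder $Q$ on which $F(u)>0$. Let $z=\Psi(u)$, where $\Psi'=1/w$. Then $z$ is $1$-Lipschitz in $x$, so $N=w(u)$ at all contact points. Hence $z$ is a viscosity solution of
\begin{equation}\label{zdn}
z_t=\Delta_pz+(p-1)w'(u)\,(|Dz|^p-1).
\end{equation}
To show that it is a weak solution we argue as in \cite{JJ}. Let
\[
z^\delta(x,t)=\max_{(y,s)\in Q}\Big\{z(y,s)-\frac{|x-y|^2}{2\delta}-\frac{(t-s)^2}{2\delta'}\Big\},
\]
with $\delta'\le\delta$ so small that $|z(y,s)-z(y,t)|\le\delta^2$ at all maximizers. This function is semiconvex. At a.e.\ point of a smaller cylinder, its second order jet is a superjet of $z$ at the maximizer, and $Dz^\delta=(y-x)/\delta$ has length at most $1$. So, with an error which tends to $0$ uniformly,
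\[
z^\delta_t\le\Delta_pz^\delta+(p-1)w'(u)(|Dz^\delta|^p-1)+o(1)\qquad\text{a.e.}
\]
The $p$-Laplacians of the mollifications of $z^\delta$ are uniformly bounded below. By Fatou's lemma, the inequality then also holds in the sense of distributions.

Suppose that $z(\cdot,t)$ is differentiable at $x$, with gradient $\xi$. Comparing the maximizer with the competitor $(x+\delta\xi,t)$ gives $|y-x-\delta\xi|^2/(2\delta)\le o(\delta)$. Thus $Dz^\delta\to Dz$ boundedly a.e., and $z$ is a weak subsolution of \eqref{zdn}. In the same way it is a weak supersolution.

Now let $\zeta_\delta=\vartheta(W/\delta)$, where $0\le\vartheta\le1$ is smooth, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. We apply \eqref{chain} to \eqref{zdn} with $E'(z)=\zeta_\delta(u)w(u)^{p-1}$. Since $(p-1)w^{p-1}w'=f$, we obtain
\[
\partial_t\int_0^u\zeta_\delta\,w^{p-2}\,dr=\dv\big(\zeta_\delta(u)A(Du)\big)-\zeta_\delta'(u)|Du|^p-\zeta_\delta(u)f(u).
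\]
This holds in all of $\Rn\times(0,T)$, because every term vanishes near $\{F(u)=0\}$. By \eqref{modica},
\[
|\zeta'_\delta(u)|\,|Du|^p\le C\sup\{|W'(r)|:|r|\le\|u\|_\infty,\ W(r)\le2\delta\},
\]
which tends to $0$ since $W'=0$ at the zeros of $W$. Also, $A(Du)$ and $f(u)$ vanish a.e.\ on $\{F(u)=0\}$. Letting $\delta\to0$ gives \eqref{dn}.
\end{proof}

\begin{thrm}\label{T:uniq}
Let $p>2$ and assume \eqref{H}. Let $u_1,u_2\in H_T$ be solutions of \eqref{new} which satisfy \eqref{modica} at all times. If they agree at $t=0$, then $u_1=u_2$.
\end{thrm}

\begin{proof}
Let $Q=f^2/W$ where $F>0$, and $Q=0$ elsewhere. We have $F''\ge0$ at the zeros of $F$. So, on an interval containing the ranges of $u_1$ and $u_2$, \eqref{H} gives $f'\ge\ve_0Q-KB'$. In particular $Q$ is bounded there. Set
\[
\Theta=B(u_1)-B(u_2),\qquad J=A(Du_1)-A(Du_2),\qquad \mathcal I=\Big|\int_{u_2}^{u_1}Q\,dr\Big|.
\]
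By Lemma \ref{L:weak}, $\Theta_t=\dv J-(f(u_1)-f(u_2))$. Where $\Theta\neq0$,
\begin{equation}\label{react}
(f(u_1)-f(u_2))\operatorname{sgn}\Theta\ge\ve_0\mathcal I-K|\Theta| .
\end{equation}

We claim that a.e.
\begin{equation}\label{coerc}
J\cdot D\Theta\ge\frac{|J|^2}{2(p-1)}-\frac{p-1}2\,|\Theta|\,\mathcal I .
\end{equation}
Write $w_i=w(u_i)$. By symmetry we may assume $w_1\ge w_2$, so that $|Du_1|,|Du_2|\le w_1$. Then $J=S(Du_1-Du_2)$, where $S$ is an average of $A'$, and so is symmetric with eigenvalues in $[0,(p-1)w_1^{p-2}]$. Hence $|J|^2\le(p-1)w_1^{p-2}J\cdot(Du_1-Du_2)$. Since
\[
D\Theta=w_1^{p-2}(Du_1-Du_2)+(w_1^{p-2}-w_2^{p-2})Du_2
\]
and $|Du_2|\le w_2$, we get
\[
J\cdot D\Theta\ge\frac{|J|^2}{p-1}-|J|\,(w_1^{p-1}-w_2^{p-1}).
\]
The function $w^{p-1}$ is $C^1$, with $|(w^{p-1})'|=(QB')^{1/2}$. The Cauchy--Schwarz inequality gives $(w_1^{p-1}-w_2^{p-1})^2\le|\Theta|\,\mathcal I$, and \eqref{coerc} follows from Young's inequality.

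Fix $0<\kappa<\min\{1,2\ve_0/(p-1)\}$. Define $E_\delta$ by $E_\delta(0)=0$ and $E'_\delta(s)=s(s^2+\delta^2)^{(\kappa-1)/2}$. Then $E_\delta''>0$, and
\[
\frac{E_\delta'(s)^2}{E''_\delta(s)}\le\frac{|s|^{1+\kappa}}\kappa,\qquad|s|E''_\delta(s)\le|s|^\kappa,\qquad\lim_{\delta\to0}|s|E''_\delta(s)=\kappa|s|^\kappa .
\]
We apply \eqref{chain} to $E_\delta(\Theta)$ and integrate against $\psi=e^{-\langle x\rangle}$, for which $|D\psi|\le\psi$. We use \eqref{coerc} and
\[
|E'_\delta|\,|J|\le E''_\delta\frac{|J|^2}{2(p-1)}+\frac{p-1}2\,\frac{(E'_\delta)^2}{E''_\delta}.
\]
Letting $\delta\to0$ by dominated convergence, and then using \eqref{react}, we obtain
\[
\frac1{1+\kappa}\int|\Theta(\cdot,t)|^{1+\kappa}\psi\le\int_0^t\!\!\int\Big[\Big(\frac{p-1}2\kappa-\ve_0\Big)|\Theta|^\kappa\mathcal I+\Big(K+\frac{p-1}{2\kappa}\Big)|\Theta|^{1+\kappa}\Big]\psi .
\]
The first term on the right is nonpositive, so $\Theta\equiv0$ by Gronwall's lemma.

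Suppose now that $u_1\ne u_2$ at some point. Then $F\equiv0$ on the open interval $I$ between the two values. Assume that $u_i$ takes a value $r\in I$ at a time $t$. By \eqref{modica} and connectedness, $u_i(\cdot,t)\equiv r$, and $u_i$ is constant in space at all nearby times. By Definition \ref{D:sol}(b) it equals $r$ at those times. Thus $\{t:u_i(\cdot,t)\equiv r\}$ is open and closed in $[0,T]$. So the common initial datum is $r$, and the same argument gives $u_1\equiv u_2\equiv r$, a contradiction. Hence both solutions omit $I$. They then lie on opposite sides of $I$ everywhere, which is impossible at $t=0$.
\end{proof}

\section{Proof of the main results}

We begin with the estimate behind Theorem \ref{T2}. For $M>0$ let
\[
\sigma(M)=\int_a^b(W+M)^{1/p'}dr,\qquad\ell(M)=\int_a^b\Big(1+\frac WM\Big)^{-1-1/p}dr .
\]
Note that $\sigma(M)\to\sigma$ and $\ell(M)\to\ell$ as $M\to0$.

\begin{thrm}\label{T:key}
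Let $u$ be as in Theorem \ref{T2}. Let $M>0$, $0<\eta<1$ and $0\le t_0<t<T$. Then
\begin{equation}\label{key}
\D_{\mu(t)}(t)\le\D_{\eta M}(t_0),\qquad\text{where}\quad\mu(t)^{-1-\frac1p}=M^{-1-\frac1p}+\frac{(1-\eta)(t-t_0)}{c_p\,\sigma(M)\,\ell(M)} .
\end{equation}
\end{thrm}

\begin{proof}
By Theorem \ref{T:two} it is enough to find $\Pi$ which satisfies \eqref{barrier} and $\eta\mu(t)\le\Pi(\cdot,t)\le\mu(t)$ for $t\ge t_0$. Let
\[
\kappa=\frac{4(1-\eta)}{\sigma(M)\ell(M)},\qquad\rho=\kappa\Big(1+\frac WM\Big)^{-1-1/p}.
\]
Then $\mu'=-(p-1)\kappa\mu^{2+1/p}$. For $r_0\in(a,b)$, let $R_-,R_+$ be the integrals of $\rho$ over $[a,r_0]$ and $[r_0,b]$, and let $S_-,S_+$ be those of $(W+M)^{1/p'}$. By continuity we can choose $r_0$ so that $R_-S_-=R_+S_+$. Then
\[
R_\pm S_\pm=\sqrt{R_-R_+}\sqrt{S_-S_+}\le\frac{\kappa\,\ell(M)\,\sigma(M)}4=1-\eta .
\]
With the sign $\pm$ being that of $r-r_0$, define
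\[
y(r)=\Big|\int_{r_0}^r(W+M)^{1/p'}\Big|,\qquad\tau(r)=1-R_\pm\,y(r)\ge\eta,\qquad c(r)=-\int_{r_0}^r\frac\rho\tau .
\]
For a parameter $0<\mu\le M$ let $\Phi(r,\mu)$ solve
\begin{equation}\label{ode}
\Phi_r=c(r)\,(W+\mu\Phi)^{1/p'},\qquad\Phi(r_0,\mu)=1 .
\end{equation}
As long as $\Phi>0$ we have $\Phi\le1$, and for $r>r_0$
\[
1-\Phi(r,\mu)\le\int_{r_0}^r|c|\,y'=\int_{r_0}^r\frac{y(r)-y(s)}{1-R_+y(s)}\,\rho(s)\,ds\le R_+\,y(r).
\]
In the last step we used that the fraction is at most $y(r)$, because $R_+y(r)\le1$. The case $r<r_0$ is symmetric. Hence $\Phi$ exists on all of $[a,b]$, is $C^1$ in $(r,\mu)$, and satisfies $\eta\le\tau\le\Phi\le1$. Since $c(r)$ has the sign of $r_0-r$, comparison in \eqref{ode} gives $\Phi_\mu\le0$.

We take $\Pi(r,t)=\mu(t)\Phi(r,\mu(t))$. Then $\Pi_t=\mu'(\Phi+\mu\Phi_\mu)\ge\mu'\Phi$, and $v^{1-p}\Pi_r=\mu c$. Since $\Pi\le M$, we have $W+\Pi\ge\Pi(1+W/M)$. Using also $\Phi^{1/p}\ge\Phi\ge\tau$, we conclude that
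\[
\mathcal L\Pi=-(p-1)\mu\,(W+\Pi)^{1+\frac1p}\frac\rho\tau\le-(p-1)\kappa\,\mu^{2+\frac1p}\,\frac{\Phi^{1+\frac1p}}\tau\le\mu'\Phi\le\Pi_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A solution in $H_T$ was constructed in Section \ref{S:exist}. By \eqref{mono}, every bounded solution satisfies $m(t)\le m(0)<\infty$. This completes the proof of (i), and gives (ii). For $p>2$, part (iii) follows from (ii) and Theorem \ref{T:uniq}. For $p\le2$ it follows from (i) and \cite[Theorem 3.1]{BG}. That theorem states that two solutions of \eqref{old} in $H_T$ satisfy $\|u_1-u_2\|_\infty\le e^{CT}\|u_1(\cdot,0)-u_2(\cdot,0)\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The monotonicity of $m$ is \eqref{mono}. For $\mu>0$ let
\[
h(\mu)=2c_p\,\sigma(4\mu)\,\ell(4\mu)\,\mu^{-1-1/p}.
\]
Theorem \ref{T:key} with $M=4\mu$ and $\eta=\frac12$ gives $\D_\mu(t)\le\D_{2\mu}(t-h(\mu))$ for $h(\mu)\le t<T$. We iterate this, and recall from \eqref{Dm} that $\D_{2^j\mu}\to0$ uniformly as $j\to\infty$. It follows that
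\begin{equation}\label{sum}
m(t)\le\mu\qquad\text{whenever}\qquad t\ge\sum_{j=0}^\infty h(2^j\mu).
\end{equation}
Now $\ell(M)\le b-a$ and $\sigma(M)\le\sigma+(b-a)M^{1/p'}$. So the sum is at most
\[
C\big(\sigma(b-a)\mu^{-1-1/p}+(b-a)^2\mu^{-2/p}\big),\qquad C=C(p),
\]
and \eqref{decay} follows.

If $T=\infty$, fix $M$ and $\eta$. By \eqref{decay} there is $t_0$ with $m(t_0)\le\eta M$. Then \eqref{key} and \eqref{Dm} give $m(t)\le\mu(t)$ for $t>t_0$, and so
\[
\limsup_{t\to\infty}\ t\,m(t)^{1+1/p}\le\frac{c_p\,\sigma(M)\,\ell(M)}{1-\eta}.
\]
Letting $M,\eta\to0$ we obtain \eqref{sharp}.
\end{proof}

\begin{rmrk}\label{R:rates}
Suppose that $F\ge c\operatorname{dist}(\cdot,\mathcal Z)^k$ on $[a,b]$, with $\mathcal Z$ finite, $c>0$ and $k>1$. Then $\ell(M)\le CM^{1/k}$, and \eqref{sum} gives $m(t)=O(t^{-kp/(kp+k-p)})$. For nondegenerate wells this is $O(t^{-2p/(p+2)})$. We do not claim that these rates are optimal for each individual $F$.
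\end{rmrk}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to take $n=1$. Fix $\lambda<\lambda'<1$. Let
\[
w(r)=\exp\Big(-\frac1{(r^2-\lambda^2)(\lambda'^2-r^2)}\Big)\quad\text{for }\lambda<|r|<\lambda',
\]
let $w=0$ elsewhere, and let $F=w^p/p'$. We first solve $\Pi_t=\mathcal L\Pi$ on $(-1,1)$. Put $d=1-r^2$.

For $\overline\Pi=(\Lambda d)^p-W$ we have $v=\Lambda d$ and
\[
(v^{1-p}\overline\Pi_r)_r=pv_{rr}-(v^{1-p}W')_r=-2p\Lambda+O(\Lambda^{1-p}).
\]
So, for $\Lambda$ large, $\overline\Pi$ is a stationary supersolution with $\overline\Pi\ge d^p$. For $\underline\Pi=e^{-\Lambda't}d^p$ we use the expanded form
\[
\mathcal L\Pi=(p-1)\Big[v^2\Pi_{rr}-\frac1{p'}v^{2-p}(W'+\Pi_r)\Pi_r\Big].
\]
In this case $v\le Cd$, $|\underline\Pi_r|\le C\underline\Pi/d$, $|\underline\Pi_{rr}|\le C\underline\Pi/d^2$ and $|W'|+|\underline\Pi_r|\le Cv^{p-1}$. Thus $|\mathcal L\underline\Pi|\le C\underline\Pi$ with $C$ independent of $\Lambda'>0$, and $\underline\Pi$ is a subsolution for $\Lambda'$ large.

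Between these two barriers the equation is locally uniformly parabolic, with smooth coefficients and quadratic growth in $\Pi_r$. We solve it on $|r|<1-1/j$ with initial and boundary values $\overline\Pi$, and let $j\to\infty$ using interior estimates \cite[Chapter VI]{LSU}. After a translation in time, we get a smooth solution on $(-1,1)\times[0,\infty)$ with $0<\Pi\le\overline\Pi$.

The equation $\Pi_t=\mathcal L\Pi$ is the compatibility condition for the system
\[
X_r=\frac1v,\qquad X_t=-\frac1{p'}v^{1-p}\Pi_r .
\]
Let $X$ be a solution. Since $v\le\Lambda d$, the map $X(\cdot,t)$ is a diffeomorphism of $(-1,1)$ onto $\R$. Its inverse $u(\cdot,t)$ satisfies
\[
u_x=v>w(u),\qquad u_t=\frac{v^{2-p}\Pi_r}{p'},\qquad\Delta_pu-f(u)=\frac{\Pi_r}{p'} .
\]
So $u$ solves \eqref{old} and \eqref{new}, and $m(t)=\sup_r\Pi(r,t)$.

Let $\chi\in C_0^\infty((\lambda,\lambda'))$ first increase from $0$ to $1$ and then decrease to $0$. Set
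\[
\omega(r)=\chi(r)-\chi(-r),\qquad\sigma_\chi=\int\chi W^{1/p'}dr,\qquad Y(t)=\int\omega\,W^{1/p'}X(r,t)\,dr .
\]
On $[-\lambda,\lambda]$ we have $X_r\ge m(t)^{-1/p}$. Therefore
\begin{equation}\label{low}
Y(t)\ge2\lambda\,\sigma_\chi\,m(t)^{-1/p}.
\end{equation}
For $r$ in the support of $\omega$, let $\Gamma(r,s)=\int_0^s(1+s'/W(r))^{-1/p'}ds'$. Then $0\le\Gamma\le s$ and $|\Gamma_r|\le Cs^2$. We integrate by parts and use $\int(\omega')^+=2$ to find
\begin{equation}\label{up}
p'\,Y'=-\int\omega\,\Gamma_s(r,\Pi)\Pi_r=\int\omega'\,\Gamma(r,\Pi)+\int\omega\,\Gamma_r(r,\Pi)\le2m+Cm^2 .
\end{equation}
Suppose that $m(t)\le Kt^{-p/(p+1)}$ for large $t$. Then \eqref{low} and \eqref{up} give
\[
2\lambda\sigma_\chi K^{-1/p}\,t^{\frac1{p+1}}\le\frac{2(p+1)}{p'}K\,t^{\frac1{p+1}}+O(1).
\]
Hence $K^{1+1/p}\ge4\lambda c_p\sigma_\chi$. Since $\sigma_\chi$ can be taken arbitrarily close to $\sigma/2$, and $0<\ell\le2$, we conclude that $K^{1+1/p}\ge\lambda c_p\sigma\ell>0$.
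\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $\gamma(r)=\nu(r,w(r))w(r)^{p-2}$. Pick $r_1<r_2$ in $I$ with $\gamma(r_1)\ne\gamma(r_2)$, and let $\varsigma$ be the sign of $\gamma(r_2)-\gamma(r_1)$. Let $\Psi'=1/w$ on $I$. Let $\mathcal T$ be the truncation to a compact subinterval of $\Psi(I)$ which contains $\Psi(r_1)$ and $\Psi(r_2)$ in its interior. For $R$ large set
\[
g(x)=\Psi^{-1}\big(\mathcal T(\varsigma(|x|-R))\big),\qquad x_i=(R+\varsigma\Psi(r_i))e_1 .
\]
Then $g$ satisfies \eqref{modica} and $g(x_i)=r_i$. Near $x_i$ the function $g$ is $C^2$, with
\[
|Dg|=w(g),\qquad\Delta_pg-f(g)=\varsigma\,w(g)^{p-1}\frac{n-1}{|x|}.
\]
Let $k_i$ be the right-hand side of the equation, evaluated on $g$ at $x_i$. We claim that $u(x_i,t)=r_i+k_it+o(t)$. Given $\ve>0$, take $\ve'>0$ small and consider the functions $g+k_it\pm(\ve t+\ve'|x-x_i|^2)$. By continuity they satisfy strict differential inequalities in a small cylinder at $(x_i,0)$, so they cannot be used to touch $u$ there, from above and from below respectively, even after adding constants. If the cylinder is short enough, they enclose $u$ on its parabolic boundary, and hence inside it. This proves the claim. It follows that
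\[
\Psi(u(x_2,t))-\Psi(u(x_1,t))-|x_2-x_1|=\varsigma(n-1)\Big(\frac{\gamma(r_2)}{|x_2|}-\frac{\gamma(r_1)}{|x_1|}\Big)t+o(t).
\]
For $R$ large the coefficient of $t$ is positive. But \eqref{modica} would make $\Psi(u(\cdot,t))$ $1$-Lipschitz near the segment $[x_1,x_2]$.

(ii) For nonexistence take $F=r^2/2$ and $g\equiv1$, and suppose that $u$ is a bounded solution. For $k$ large let $\tau=1/(2k)$ and
\[
\phi=1+\ve\langle x\rangle-kt+\frac\ve{\tau-t},\qquad0\le t<\tau .
\]
At a positive maximum of $u-\phi$ we would have $t>0$ and
\[
\tfrac12<u=f(u)\le\Delta_p\phi-|D\phi|^{p-2}\phi_t\le(n+p)\ve^{p-1}+k\ve^{p-2},
\]
which is false for small $\ve$. So $u\le1-kt$ for $t<\tau$. Hence $u(\cdot,\frac1{4k})\le\frac34$ for all large $k$, contradicting continuity at $t=0$.

For nonuniqueness take a smooth $F\ge0$ with $F=1-r^2/2$ on $[-1,1]$, and $g\equiv0$. We look for $u=t^\alpha U(s)$, where $s=x_1/\sqrt t$ and $\alpha=\frac p{2(p-2)}>\frac12$. With $V=|U'|^{p-2}U'$, and as long as $|u|\le1$, the equation becomes
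\[
U'=|V|^{p'-2}V,\qquad V'=-U+|U'|^{p-2}\Big(\alpha U-\frac s2U'\Big).
\]
By Peano's theorem there is a maximal solution for $s\ge0$ with $U(0)=\delta>0$ and $V(0)=0$. Let $E=\frac1{p'}|V|^{p'}+\frac12U^2$. While $E\le1$, Young's inequality gives
\[
E'=\alpha UV-\frac s2|V|^{p'}\le C\min\{1,s^{1-p}\}E .
\]
The coefficient is integrable because $p>2$. So for small $\delta$ the solution is global, with $E\le C\delta^2$. We extend $U$ evenly. Then $u\in H_T$, $u(\cdot,0)=0$ and, for small $\delta$, $|u|\le1$.

Where $U'\ne0$, the function $u$ is a classical solution. If $U'(s_0)=0$, any test function has $D\phi=0$ there, and the subsolution condition reads $U(s_0)\ge0$. If instead $U(s_0)<0$, then $V'(s_0)>0$, so $U(s)-U(s_0)\ge c|s-s_0|^{p'}$ near $s_0$. Since $p'<2$, no test function touches $u$ from above at such a point. The supersolution condition is symmetric. Thus every small $\delta>0$ gives a solution, and these solutions are distinct.
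\end{proof}

\end{document}
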